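# Sharp stability for exponentially dense minor-closed classes of matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geelen and Nelson proved that the extremal matroids of large rank in an exponentially dense minor-closed class are projections of projective geometries. We extend this description to matroids that miss the maximum by a constant proportion, with sharp thresholds. We also narrow the list of possible growth rate functions, and show that the growth rate function can be computed from any finite list of excluded minors defining such a class. The last two results disprove two conjectures of Geelen and Nelson.

## 1. Introduction

Write $\varepsilon(M)$ for the number of points of a matroid $M$. For a class $\mathcal M$, let $h_{\mathcal M}(n)$ be the maximum of $\varepsilon(M)$ over its members of rank at most $n$. Put $[n]_p=(p^n-1)/(p-1)$ and $[n]=[n]_q$. A *$k$-element projection* is obtained by $k$ times extending a matroid by an element that is neither a loop nor a coloop, and contracting that element.

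The Growth Rate Theorem [GK, GKW] says that a minor-closed class omitting some rank-2 uniform matroid either has $h_{\mathcal M}(n)=O(n^2)$ or is a *base-$q$ class* for some prime power $q$. The latter means that it contains all $\mathrm{GF}(q)$-representable matroids and $h_{\mathcal M}(n)=O(q^n)$.

### Previous results

To my knowledge, the best general result on base-$q$ classes is the following.

**Theorem A** (Geelen and Nelson [GN17]). *For every base-$q$ class $\mathcal M$ there are integers $k\ge0$ and $0\le d\le[k]_{q^2}$ such that $h_{\mathcal M}(n)=[n+k]-qd$ for all large $n$. Every member of large rank attaining this bound is, up to simplification, a $k$-element projection of a projective geometry over $\mathrm{GF}(q)$.*

This describes only the matroids that attain the maximum exactly. Below the maximum, results were known in special cases. Bonin [B] proved that a matroid of rank $n>3$ with no $U_{2,q+2}$-minor and at least $q^{n-1}$ points is $\mathrm{GF}(q)$-representable. Geelen and Kapadia [GKa] treated dense 3-connected matroids that are assumed to be representable over some field.

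### New results

In Theorems 1, 3 and 4, $k$ and $d$ are the parameters from Theorem A.

**Theorem 1 (sharp stability).** *Let $\mathcal M$ be a base-$q$ class and let $0<\delta<1$. Every simple $M\in\mathcal M$ of sufficiently large rank $n$ satisfies the following.*

1. *If $|M|\ge(1+\delta)[n+k-1]$, then $E(M)$ can be identified with a set of points of $\mathrm{PG}(n+k-1,q)$ so that every flat of $M$ of rank at most $n-2$ is the intersection of $E(M)$ with a subspace.*
2. *If $|M|\ge[n+k]-(1-\delta)[n-1]$, then $M$ is a $k$-element projection of a $\mathrm{GF}(q)$-representable matroid.*
3. *If $|M|>[n+k]-q^{n-2}$, then $M$ is a restriction of a $k$-element projection of $\mathrm{PG}(n+k-1,q)$.*

*For every $q$ and $k$, parts 1 and 2 fail with $\delta=0$ for suitable classes. For every $q$ and $k\ge1$, part 3 fails for a suitable class if $>$ is replaced by $\ge$.*

The class with no $U_{2,\ell+2}$-minor has $k=0$ by [GN10]. So part 2 extends Bonin's theorem, asymptotically, to every excluded line.

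**Corollary 2.** *Let $\ell\ge2$, let $q$ be the largest prime power not exceeding $\ell$, and let $\delta>0$. Every matroid of sufficiently large rank $n$ with no $U_{2,\ell+2}$-minor and at least $(1+\delta)q^{n-1}$ points is $\mathrm{GF}(q)$-representable.*

We also sharpen the numerical part of Theorem A.

**Theorem 3.** *If $k\ge3$, then either $d=[k]_{q^2}$ or $d\le[2k-2]$.*

Since $[2k-2]=(q+1)[k-1]_{q^2}$, this removes a proportion of about $1-(q+1)/q^2$ of the range in Theorem A. For example, when $q=2$ and $k=3$, the values $16,\dots,20$ do not occur. This disproves the conjecture in [GN13, §1] that every value in that range occurs.

**Theorem 4.** *There is an algorithm that, given a finite set $\mathcal O$ of matroids for which the class $\mathcal M$ with no minor in $\mathcal O$ is exponentially dense, computes $q,k,d,n_0$ such that $h_{\mathcal M}(n)=[n+k]-qd$ for all $n\ge n_0$.*

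This was known when $\mathcal M$ omits some truncation of a $\mathrm{GF}(q)$-representable matroid [GN17, Theorem 1.3]. Theorem 4 disproves [GN17, Conjecture 1.4], which asserts that whether $d=0$ is undecidable in general.

### Method

The main step, Proposition 9, builds a vector space from a dense matroid. It represents missing points by bundles of coplanar lines, a classical device in embedding theorems such as those of Kantor [Kan] and Kahn [Kah]. It then completes a partial addition, in the spirit of Weil's group chunk theorem. The first bound in Lemma 5, the contraction in Lemma 8, and the idea of enlarging a geometry around a bounded core come from [GN13, GN17].

We do not use Theorem A. We reprove it from the Growth Rate Theorem, without the density Hales–Jewett theorem.

## 2. Projections of projective geometries

Vector spaces are over $\mathrm{GF}(q)$, and we identify a subspace with its set of projective points. We use two standard facts [O, §§7.2–7.3].

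- $M'$ is a $k$-element projection of $M$ if and only if every flat of $M'$ is a flat of $M$ and $r(M')=r(M)-k$.
- (Crapo) Rank-preserving single-element extensions correspond bijectively to *linear subclasses*, by taking the hyperplanes that span the new element. A linear subclass is a set of hyperplanes which, whenever it contains two hyperplanes through a coline, contains all hyperplanes through that coline.

Let $\mathcal P(n,k)$ consist of the loopless rank-$n$ matroids $Q$ on the points of $\mathrm{PG}(V)$, where $\dim V=n+k$, all of whose flats are subspaces. The *nullity* of a subspace $U$ is $\nu(U)=\dim U-r_Q(U)$. It is supermodular, it grows by 0 or 1 when a dimension is added, and $\nu(V)=k$.

A *heavy point* of $Q$ is a rank-1 flat of dimension at least 2. The *defect* is $d(Q)=\sum_P[\dim P-1]$, summed over the heavy points. Thus
$$\varepsilon(Q)=[n+k]-q\,d(Q).$$
The heavy points are determined by the *collapsed lines*, which are the 2-dimensional subspaces of nullity 1.

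**Lemma 5.** *If $Q\in\mathcal P(n,k)$, then $d(Q)\le[k]_{q^2}$, and so $\varepsilon(Q)\ge[n+k]-[2k]$. If $k\ge3$, then either $d(Q)=[k]_{q^2}$ or $d(Q)\le[2k-2]$.*

*Proof.* Assume $k\ge1$ and write $d=d(Q)$. Let $F$ be the sum of the heavy points, and put $\phi(U)=\dim U-2r_Q(U)$. If a heavy point $P$ is not contained in $\mathrm{cl}_Q(U)$, then $\phi(U+P)=\phi(U)+\dim P-2$. Adding heavy points until the rank is $r_Q(F)$ shows that $\phi(U)\le\phi(F)$ for all $U\subseteq F$. Similarly, every sum of heavy points has $\phi\ge0$. In particular,
$$\dim F=2\nu(F)-\phi(F)\le2k.$$

If $\dim F<2k$, then $qd\le[2k-1]-1$. So $d\le[2k-2]\le[k]_{q^2}$.

Suppose $\dim F=2k$. Then $\phi(F)=0$ and $r_Q(F)=k$, and every sum of heavy points has $\phi=0$. Hence there are exactly $d$ heavy points, each of dimension 2, and $d\le[2k]/[2]=[k]_{q^2}$.

Let $k\ge3$, and let $N$ be the simple rank-$k$ matroid on the heavy points. A hyperplane of $N$ and a line not contained in it span subspaces of $F$ of dimensions $2k-2$ and 4. Their intersection has dimension at least 2 and rank at most 1, so it is a heavy point. Thus every line of $N$ meets every hyperplane. It follows that $N$ is modular, and hence is a direct sum of projective spaces [O, §6.9].

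If $N$ is disconnected, then $d\le[j]_{q^2}+[k-j]_{q^2}\le[2k-2]$ for some $0<j<k$. Otherwise $N$ is a projective space, possibly a plane, of some order $p\ge2$, and $d=[k]_p$.

Take non-collinear heavy points $P_1,P_2,P_3$. The points of the line $P_iP_j$ other than $P_j$ are graphs of linear maps $P_i\to P_j$. These maps form a set $S_{ij}$ consisting of 0 and $p-1$ invertible maps. Let $f\in S_{12}$, $g\in S_{13}$ and $h\in S_{32}$. The lines joining the graph of $f$ to $P_3$, and the graph of $g$ to $P_2$, meet in the heavy point $\{v+fv+gv:v\in P_1\}$. The line joining this point to the graph of $h$ meets $P_1P_2$ in the graph of $f-hg$. So the sets $R_{ij}=-S_{ij}$ satisfy
$$R_{12}+R_{32}R_{13}\subseteq R_{12}.$$

Identify $P_1,P_2,P_3$ so that the identity lies in $R_{13}$ and $R_{32}$. The three sets then coincide and are closed under addition and multiplication. They form a division ring of order $p$, over which $P_1$ is a vector space. Hence $q^2$ is a power of $p$. Either $p=q^2$ and $d=[k]_{q^2}$, or $p\le q$ and $d\le[k]\le[2k-2]$. ∎

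Call a set $E$ of points of $\mathrm{PG}(V)$ *$n$-thick* if it omits fewer than $q^{n-2}$ points. Every subspace $U$ of dimension at least $n-1$ then contains more than $[\dim U-1]$ points of $E$. So $E\cap U$ spans $U$ and has density greater than $1/q$ in it.

**Lemma 6.** *Let $\dim V=n+k$, let $E$ be $n$-thick, and let $M$ be a simple $k$-element projection of $\mathrm{PG}(V)|E$. Then $M=Q|E$ for some $Q\in\mathcal P(n,k)$.*

*Proof.* Let $\mathrm{PG}(V)|E=M_0,\dots,M_k=M$ be the successive one-element projections. Suppose that $i<k$ and $M_i=Q_i|E$, where $Q_i$ is an $i$-element projection of $\mathrm{PG}(V)$.

The hyperplanes and colines of $Q_i$ are subspaces of dimension at least $n-1$, so they are spanned by their points in $E$. Intersecting with $E$ therefore identifies them, with their incidences, with the hyperplanes and colines of $M_i$. The linear subclass that defines $M_{i+1}$ thus defines a projection $Q_{i+1}$ of $Q_i$ with $Q_{i+1}|E=M_{i+1}$.

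Finally, a loop in $Q_k$ would give $\varepsilon(Q_k)\le[n+k-1]<|E|$, which is impossible. ∎

### Cores

Fix $Q\in\mathcal P(n,k)$ and a subspace $Z$. Call a subspace $U$ *plain* if $\nu(U)=\nu(U\cap Z)$. A subspace $U'$ of a plain $U$ is plain, because
$$\nu(U')+\nu(U\cap Z)\le\nu(U)+\nu(U'\cap Z).$$
Call $Z$ a *$g$-core* if every $U$ with $\dim((U+Z)/Z)\le g$ is plain.

If $Z$ is not a $g$-core, we can increase its nullity by adding at most $g$ dimensions. This can happen at most $k$ times, so there is a $g$-core of dimension at most $kg$. Likewise, for any nondecreasing computable function $g$, there is a $g(\dim Z)$-core $Z$ whose dimension is bounded computably in terms of $k$ and $g$.

Let $Z$ be a 2-core and let $m\ge\dim Z+2$. Take a space $V_m\supseteq Z$ of dimension $m+k$. Define a matroid $Q^Z_m$ on $\mathrm{PG}(V_m)$ by giving a set with linear span $U$ the rank
$$\min\{m,\ \dim U-\nu(U\cap Z)\}.$$
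This is a rank function, since $U\mapsto\nu(U\cap Z)$ is supermodular with increments 0 or 1. We have $Q^Z_m\in\mathcal P(m,k)$. The collapsed lines of $Q$ and of $Q_m^Z$ all lie in $Z$ and coincide, so $d(Q^Z_m)=d(Q)$.

**Lemma 7.** *For $k\ge0$ and $b\ge2$ there is a computable $n_1(q,k,b)$ with the following property. If $n\ge n_1$, $Q\in\mathcal P(n,k)$ and $E$ is $n$-thick, then $Q$ has a 2-core $Z$ such that $Q|E$ has a minor isomorphic to $\mathrm{si}(Q^Z_m)$, where $m=\dim Z+b$.*

*Proof.* Choose a $g$-core $Z$ of computably bounded dimension, where $m=\dim Z+b$ and $g=2(m+k)^2+2$. Let $f:V\to V_m$ be a uniformly random linear map that is the identity on $Z$. Put $C=\ker f$.

The set $E$ contains $n+k-\dim Z$ points independent modulo $Z$, and vectors representing them have independent uniform images. For large $n$, therefore, $f(E)$ covers $\mathrm{PG}(V_m)$ with probability greater than $3/4$.

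Each point lies in $C$ with probability at most $q^{-m-k}$. By Markov's inequality, with probability at least $1/2$, fewer than $q^{n-m-1}$ points of $C$ lie outside $E$. Since $\dim C\ge n-m$, the set $E\cap C$ then spans $C$.

Fix a subspace $U\subseteq V_m$, defined by independent functionals $\lambda_1,\dots,\lambda_j$. Let $T_i$ be the common kernel of $\lambda_1f,\dots,\lambda_if$. Suppose $T_i$ is not plain. By supermodularity it has a least subspace $Y$ with $\nu(Y)=\nu(T_i)$. This $Y$ is not plain, so $\dim((Y+Z)/Z)>g$. Conditionally on the earlier functionals, $\lambda_{i+1}f$ vanishes on $Y$ with probability at most $q^{-g}$. If it does not vanish on $Y$, then $\nu(T_{i+1})=\nu(T_i)-1$.

So, with probability at least $1-jq^{-g}$, the space $T_j=f^{-1}(U)$ is plain or has nullity $k-j$. In either case
$$\nu(f^{-1}(U))=\max\{k-j,\ \nu(U\cap Z)\},$$
since both terms are always lower bounds. There are at most $q^{(m+k)^2}$ subspaces $U$, so this equation holds for all of them with probability at least $3/4$.

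Choose $f$ with all three properties. Then $\nu(C)=0$, and $f^{-1}(U)$ has rank $\min\{m,\dim U-\nu(U\cap Z)\}$ after contracting $C$. Hence $\mathrm{si}((Q|E)/(E\cap C))\cong\mathrm{si}(Q^Z_m)$. ∎

## 3. Coordinatising a dense matroid

Fix a base-$q$ class $\mathcal M$. It has the following properties.

- **(G1)** For some integer $c\ge0$, every $M\in\mathcal M$ has $\varepsilon(M)\le q^{r(M)+c}$.
- **(G2)** For each $m$, every $M\in\mathcal M$ of sufficiently large rank $n$ with $\varepsilon(M)\ge q^{n-2}$ has a $\mathrm{PG}(m-1,q)$-minor.
- **(G3)** If $Q\in\mathcal P(m,j)$, $m>j$ and $\mathrm{si}(Q)\in\mathcal M$, then $j\le c+1$.

For (G2), apply the Growth Rate Theorem to the subclass with no $\mathrm{PG}(m-1,q)$-minor. For (G3), Lemma 5 gives $\varepsilon(Q)\ge q^{m+j-1}$, and (G1) applies.

**Lemma 8.** *Let $t\ge1$. Suppose $M\in\mathcal M$ has ground set $E$, sufficiently large rank $n$, and at least $q^{n-2}$ points. Then there are a flat $K$, a vector space $W$ with $\dim W\ge t$, and a map $\pi:E\to W$ with spanning image, such that for all $X\subseteq E$,*
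$$\min\{t,\ r(X\cup K)-r(K)\}=\min\{t,\ \dim\langle\pi(X)\rangle\}.$$

*Proof.* Put $m=(c+2)(t+3)$. By (G2), some contraction of $M$ has a spanning restriction $R=\mathrm{PG}(V_0)$ with $\dim V_0=m$. Repeatedly contract a nonloop that is neither in $R$ nor parallel to an element of $R$.

After $j$ steps the restriction $Q$ to $E(R)$ lies in $\mathcal P(m-j,j)$. By (G3) the process stops with $j\le c+1$. Take a $t$-core $Z$ of $Q$ with $\dim Z\le jt$, and put $W=V_0/Z$. Let $K$ be the closure in $M$ of $Z$ and all contracted elements.

In $M/K$, each element $x$ is equal or parallel to a point of $R$ outside $Z$. Let $\pi(x)$ span the image of that point in $W$, using $x$ itself if $x\in E(R)$. Put $\pi=0$ on $K$. The equation follows from the definition of a $t$-core. ∎

**Proposition 9.** *For $0<\gamma\le1$ there is $t=t(q,\gamma)$ with the following property. Let $M\in\mathcal M$ be simple, of sufficiently large rank $n$, with ground set $E$ and $|E|\ge q^{n-2}$. Let $\theta\ge(1+\gamma)/q$, and suppose that*

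$$\varepsilon(N)\le \frac{|E|}{\theta q^i}\quad\text{for every minor $N$ of $M$ of rank $n-i$, where }0\le i\le t.\tag{$*$}$$

*Then $E$ can be identified with a set of points of some $\mathrm{PG}(V)$ so that:*

*(a) $E$ has density at least $\theta-\gamma/(2q)$, which exceeds $1/q$.*

*(b) If a flat of $M$ is not the intersection of $E$ with a subspace, then it is a hyperplane, and $E$ has density at most $\gamma$ in some subspace of dimension at least $n-1$.*

*Proof.* Put $\eta=\gamma/(10q)$ and $\beta=1-1/(2q)$. Note that $1/q+10\eta\le\theta\le1$. Choose an integer $\kappa\ge4q$ with $q^{-\kappa}\le\eta$. By Chebyshev's inequality we may also require, for all $p>\kappa$, that all but a proportion $\eta$ of the vectors in $\mathrm{GF}(q)^p$ have at least $p/(2q)$ zeros and at least $p/(2q)$ ones.

Set $t=20\kappa$, and take $K,W,\pi$ from Lemma 8. Write $W_X=\langle\pi(X)\rangle$. In Steps 1, 3 and 4, $U$ denotes a subspace of $W$ of dimension at most $10\kappa$; all configurations used there fit within this bound. The set $E_U=\pi^{-1}(U)$ has rank at most $n-10\kappa$, so $(*)$ gives $|E_U|\le\eta|E|$.

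### Step 1: Virtual vectors

A *chart* is a set $X\subseteq E$ with $r(X)=\dim W_X<t$. Equivalently, $X$ has rank less than $t$ and is skew to $K$. Subsets and closures of charts are charts, and $\pi$ represents $M$ on each chart. A set of fewer than $t$ elements with independent images is a chart.

If $X,Y$ are charts with $W_X\cap W_Y=W_{X\cap Y}$ and $\dim W_{X\cup Y}<t$, then $X\cup Y$ is a chart, because
$$\dim W_{X\cup Y}\le r(X\cup Y)\le r(X)+r(Y)-r(X\cap Y)=\dim W_{X\cup Y}.\tag{1}$$

For $0\ne u\in W$, a *$u$-pair* is a two-element chart $L$ with $u\in W_L$. It *fits* a chart $X$ if $u\in W_X$, $W_L\not\subseteq W_X$, and $X\cup L$ is a chart.

**(2)** *If $X$ is a chart and $0\ne u\in W_X\subseteq U$, then some $u$-pair $L$ with $W_L\not\subseteq U$ fits $X$.*

Let $j=r(X)$. By $(*)$, some parallel class of $M/X$ contains a set $P$ of at least $(1-\eta)\theta q^j>q^{j-1}$ elements outside $E_U$. Then $X\cup P$ is a chart of rank $j+1$. The points of $W_{X\cup P}$ outside $W_X$ lie on $q^{j-1}$ projective lines through $\langle u\rangle$. Two elements of $P$ map to the same such line, and they form $L$. This proves (2).

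We call $L$ *fresh* when it is chosen with $U$ containing all vectors and images under consideration.

**(3)** *Let $X$ be a chart with $u\in W_X$. Let $L,L^*$ be $u$-pairs with $W_L\not\subseteq W_X$ and $W_{L^*}\not\subseteq W_X+W_L$. Then any two of the statements "$L$ fits $X$", "$L^*$ fits $X$" and "$L^*$ fits $L$" imply the third.*

Indeed, $W_X,W_L,W_{L^*}$ are independent modulo $u$. So (1) shows in each case that $X\cup L\cup L^*$ is a chart.

Form a graph on the $u$-pairs, joining two when they fit. Let $\Omega_u$ be its set of components, which we call *virtual vectors over $u$*. Given a path of length at most 3, a fresh pair fitting its first vertex fits all its vertices, by (3). So every component has diameter at most 2.

**(4)** *For a chart $X$ of rank at most $5\kappa$ and $0\ne u\in W_X$, there is a unique $\sigma_X(u)\in\Omega_u$ such that a $u$-pair $L'$ with $W_{L'}\not\subseteq W_X$ fits $X$ exactly when $L'\in\sigma_X(u)$.*

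Take $L$ fitting $X$, and let $\sigma_X(u)$ be its component. Given $L'$, fix a shortest path from $L$ to $L'$ if there is one. Then take a fresh $L^*$ fitting $X$. By (3), $L^*$ fits $L$. If $L'$ fits $X$, then $L^*$ fits $L'$, so $L'\in\sigma_X(u)$. Conversely, if the path exists, then $L^*$ fits $L'$, so $L'$ fits $X$ by (3). This proves (4).

If $X\subseteq Y$ are charts, then $\sigma_Y$ extends $\sigma_X$. For a $u$-pair $L$, the component $\sigma_L(u)$ contains $L$. Put $\Omega_0=\{0\}$ and $\sigma_X(0)=0$. Call a chart *small* if its rank is at most $3\kappa$.

**(5)** *Let $u_1,\dots,u_j$ be independent, with $j\le\kappa$, and let $\alpha_i\in\Omega_{u_i}$. Some chart $X$ of rank $2j$ has $\sigma_X(u_i)=\alpha_i$ for all $i$. For all small charts $X$ with this property, the maps $\sigma_X$ agree on $\langle u_1,\dots,u_j\rangle$.*

Choose fresh pairs $L_i\in\alpha_i$ successively. Their union $T$ has independent images, which proves existence. Given two such small charts $X,Y$, make these choices fresh for both. By (4), $L_i$ fits $X\cup L_1\cup\dots\cup L_{i-1}$ for each $i$. So $X\cup T$ is a chart, and likewise $Y\cup T$. Hence $\sigma_X=\sigma_T=\sigma_Y$ on the span, proving (5).

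### Step 2: The vector space

Call virtual vectors *independent* if they lie over independent vectors. By (5), the formula $\sum\lambda_i\alpha_i=\sigma_X(\sum\lambda_iu_i)$ defines their linear combinations. In particular, we have scalar multiples and sums of independent pairs, with $0$ acting as a neutral element. Each $\sigma_X$ with $X$ small respects these operations. Among the combinations of at most three independent virtual vectors, we may therefore calculate as in a vector space.

There is a map $\sigma$ on all of $W$, with $\sigma(u)\in\Omega_u$, that respects these operations. To extend such a map from a proper subspace $W'$, choose $e\in\pi(E)\setminus W'$ and $\alpha\in\Omega_e$, and set
$$\sigma(u+\lambda e)=\sigma(u)+\lambda\alpha\qquad(u\in W').$$
Any two vectors of $W'+\langle e\rangle$ lie in the span of $e$ and at most two independent vectors of $W'$. On that span, $\sigma$ agrees with some $\sigma_X$ by (5). So the extension respects the operations.

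For independent $u,v$, define $\iota_{uv}:\Omega_u\to\Omega_v$ by $\alpha\mapsto\alpha+\sigma(v-u)$. Its inverse is $\iota_{vu}$, and $\iota_{vw}\iota_{uv}=\iota_{uw}$ for independent $u,v,w$.

For arbitrary nonzero $u,v$, consider $\iota_{wv}\iota_{uw}$ with $w\notin\langle u,v\rangle$. This bijection is unchanged when $w$ is replaced by a vector outside $\langle u,v,w\rangle$, so it does not depend on $w$. These bijections compose consistently, as one sees by using a single $w$ for three given vectors.

They therefore identify all the sets $\Omega_u$, $u\ne0$, with one finite set $A$. Write their elements as $(a,u)$. There is an element $0\in A$ with $\sigma(u)=(0,u)$ for all $u\neq 0$, and
$$(a,u)+\sigma(v)=(a,u+v)\quad\text{for independent }u,v.$$

Define operations on $A$ by $0a=0$ and
$$(a,u)+(b,v)=(a+b,u+v),\qquad\lambda(a,u)=(\lambda a,\lambda u),$$
where $u,v$ are independent and $\lambda\ne0$. Adding $\sigma(w)$, for $w\notin\langle u,v\rangle$, shows that $a+b$ is unchanged when $u$ or $v$ is replaced by any vector outside $\langle u,v\rangle$. So $a+b$ is well defined. Multiplying $(a,u)+\sigma(v)$ by $\lambda$ shows that $\lambda a$ is well defined.

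Calculation with at most three independent virtual vectors gives commutativity, associativity, $a+0=a$, $1a=a$, $\lambda(\mu a)=(\lambda\mu)a$ and $\lambda(a+b)=\lambda a+\lambda b$. Also, $(a,v)=(a,u)+\sigma(v-u)$ gives
$$\lambda(a,u)+\mu(a,v)=(\lambda+\mu)(a,u)+\sigma(\mu(v-u)).$$
Hence $\lambda a+\mu a=(\lambda+\mu)a$, including when $\lambda+\mu=0$. So $A$ is a vector space.

Put $V=A\oplus W$, and write $\bar v$ for the $W$-component of $v\in V$. For every small chart $X$, the map $\sigma_X:W_X\to V$ is linear. For $x\notin K$, put $\psi(x)=\sigma_{\{x\}}(\pi(x))$.

**(6)** *If $X$ is a small chart and $x\notin K$, then $x\in\mathrm{cl}(X)$ if and only if $\psi(x)\in\langle\psi(X)\rangle$.*

If $x\in\mathrm{cl}(X)$, apply the linear map $\sigma_{X\cup\{x\}}$. Conversely, suppose $\psi(x)\in\langle\psi(X)\rangle=\sigma_X(W_X)$. By (4), a fresh pair $L$ in the component $\psi(x)$ fits both $X$ and $\{x\}$. Thus $x\in\mathrm{cl}(L)$, and so $X\cup\{x\}$ is a chart. As $\pi(x)\in W_X$, it has the same rank as $X$. This proves (6).

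In particular, distinct elements outside $K$ give distinct points of $\mathrm{PG}(V)$. Let $D$ be the set of nonzero multiples of the vectors $\psi(x)$. In matroid expressions, a vector of $D$ stands for the element it represents.

### Step 3: Density

Put $\mu=(q-1)|E|\ge|D|$. Choose a uniformly random $\kappa$-dimensional subspace $S\subseteq V$ with $S\cap A=0$. Each nonzero vector lies in $S$ with probability at most
$$\frac{q^\kappa-1}{|V|-|A|}\le\frac{q^\kappa}{|V|}.$$
So we can fix $S$ such that at most $\mu+\mu|D|q^\kappa/|V|$ ordered pairs in $D^2$ have their difference in $S$.

By (5), $S\subseteq\langle\psi(X)\rangle$ for a chart $X$ of rank $2\kappa$. At least $(1-\eta)\mu$ vectors of $D$ represent elements outside $E_{W_X}$. By (6), those belonging to one parallel class of $M/X$ occupy at most $(q-1)q^\kappa$ cosets of $S$. By $(*)$, they occupy at most $\mu/(\theta q^\kappa)$ cosets altogether.

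Cauchy–Schwarz now gives at least $(1-\eta)^2\theta q^\kappa\mu$ pairs with difference in $S$. Comparing the two bounds gives
$$|D|/|V|\ge(1-\eta)^2\theta-q^{-\kappa}\ge\theta-3\eta.\tag{7}$$

**(8)** *For all $s\in V$ and all $U$, there is $b$ with $b,b+s\in D$ and $\bar b\notin U$.*

The set $\{b\in D:\bar b\notin U\}$ has density at least $\theta-4\eta>1/q$ in $V$. This settles the case $s=0$. If $s\ne0$, the set contains two vectors in one coset of $\langle s\rangle$, and we rescale them to differ by $s$.

### Step 4: Short dependencies and the elements of $K$

Say that $s\in V$ *locates* $x\in E$ if, for every $U$ of dimension at most $5\kappa$, there are $b,b+s\in D$ with $\bar b\notin U$ such that $\{x,b,b+s\}$ is a triangle of $M$. Nonzero multiples of $s$ then also locate $x$. By (6) and (8), $\psi(x)$ locates $x$ for each $x\notin K$.

**(9)** *If $s_i$ locates $x_i$ for $0\le i\le p$, where $p\le\kappa$, and $\sum s_i=0$, then $x_0\in\mathrm{cl}\{x_1,\dots,x_p\}$.*

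Successively choose triangles $\{x_i,b_i,b_i'\}$ with $b_i'=b_i+s_i$. Then use (8) to choose $y,y'\in D$ with
$$y'-y=\sum b_i=\sum b_i'.$$
We can make $\bar b_0,\dots,\bar b_p,\bar y$ independent modulo the span of all $\pi(x_i)$ and $\bar s_i$. Then $B=\{b_0,\dots,b_p,y\}$ and $\{b_1',\dots,b_p',y,y'\}$ are small charts.

The closure of $B\cup\{x_1,\dots,x_p\}$ contains $b_1',\dots,b_p'$. By (6) it contains $y'$, and then $b_0'$. Hence it contains $x_0$. But $B$ is independent in $M/(K\cup\{x_0,\dots,x_p\})$, and so in $M/\{x_0,\dots,x_p\}$. This proves (9).

Now let $x\in K$. By $(*)$,
$$\varepsilon(M/x)\le|E|/(\theta q)<(1-\eta)|E|\le|E\setminus K|.$$
So $x$ lies in a triangle with two elements outside $K$. These are parallel in $M/K$, so they are represented by $e,e+s\in D$ with $0\ne s\in A$.

Suppose $b,b+s\in D$ and $\bar b\notin\langle\bar e\rangle$. By (9),
$$b+s\in\mathrm{cl}\{b,e,e+s\}=\mathrm{cl}\{b,e,x\}.$$
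The flat $\mathrm{cl}(K\cup\{b\})$ contains $x,b,b+s$ but not $e$. By exchange, $\{x,b,b+s\}$ is a triangle. So $s$ locates $x$ by (8), and we set $\psi(x)=s$.

By (9) with $p=1$, the map $\psi$ identifies all of $E$ with a set of distinct points of $\mathrm{PG}(V)$. Enlarge $D$ to include the nonzero multiples of the new vectors. Part (a) follows from (7).

### Step 5: Long dependencies

Call $(X,x)$ a *bad pair of size $|X|$* if $X\subseteq E$ is linearly independent, $x\in E$ is a linear combination of $X$ with all coefficients nonzero, and $x\notin\mathrm{cl}(X)$. Whenever $x\in E\cap\langle Y\rangle$ lies outside $\mathrm{cl}(Y)$, there is a bad pair $(X,x)$ with $X\subseteq Y$. By (9), every bad pair has size greater than $\kappa$.

**(10)** *Suppose $(X,x)$ is a bad pair of size $p$, and no bad pair has size at most $\beta p+2$. Put $S=\langle X\rangle$. Then $r(X)=n-1$, and $D$ contains at most a proportion $\eta$ of the vectors of $S$.*

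Scale the vectors so that $x$ is the sum of $X$. Call $s\in S$ *typical* if each of $s$ and $x-s$ is a combination of at most $\beta p$ members of $X$. By the choice of $\kappa$, at most $\eta|S|$ vectors are not typical.

Call a coset of $S$ *rich* if it contains more than $\eta|S|$ vectors of $D$. If $b\in D$ lies in a rich coset, then $b+s\in D$ for some typical $s$. As there are no bad pairs of size at most $\beta p+2$, we get $b+s\in\mathrm{cl}(X\cup\{b\})$. For the same reason,
$$x=(x-s)+(b+s)-b$$
then gives $x\in\mathrm{cl}(X\cup\{b\})$. By exchange,
$$b\in\mathrm{cl}(X\cup\{x\})\setminus\mathrm{cl}(X).$$

Taking $b\in X$ shows that $S$ itself is not rich. Moreover, all but at most $\eta|V|\le q\eta|D|$ vectors of $D$ lie in rich cosets. Hence
$$|\mathrm{cl}(X\cup\{x\})|\ge(1-q\eta)|E|>|E|/(\theta q).$$
By $(*)$, $X\cup\{x\}$ spans $M$. This proves (10).

Since $\beta p+2<p$ for $p>\kappa$, statement (10) applies to a smallest bad pair. So all bad pairs have size at least $n-1$. By (a) and (G1), $\dim V\le n+c+1$. For large $n$ we therefore have $\beta\dim V+2<n-1$, and (10) applies to every bad pair.

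Finally, let $F$ be a flat with $F\ne E\cap\langle F\rangle$. There is a bad pair $(X,x)$ with $X\subseteq F$ and $x\notin F$. Thus $F$ is a hyperplane. The subspace $\langle X\rangle$ has dimension at least $n-1$, and $E$ contains at most a proportion $2\eta\le\gamma$ of its points. This proves (b). ∎

## 4. Stability and the growth rate function

Say that $(j,e)$ *occurs in rank $m$* if some $Q\in\mathcal P(m,j)$ has defect $e$ and $\mathrm{si}(Q)\in\mathcal M$. Call the pair *persistent* if it occurs in infinitely many ranks. The pair $(0,0)$ is persistent, and every persistent pair has $j\le c+1$ by (G3).

By Lemma 5, only finitely many pairs with $j\le c+1$ occur. So there is $m_0\ge2$ such that:

- **(G4)** Every pair with $j\le c+1$ that occurs in some rank at least $m_0$ is persistent.

Let $(k,d)$ be the persistent pair with $k$ maximum and, subject to this, $d$ minimum. We will see that these are the parameters in Theorem A.

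**Lemma 10.** *Every $M\in\mathcal M$ of sufficiently large rank $n$ has $\varepsilon(M)\le[n+k]$.*

*Proof.* Suppose $\varepsilon(M)>[n+k]$. Put $\gamma=q^{-c-4}$, $\theta=1-\gamma$, $t=t(q,\gamma)$ and $\rho=q\theta^{1/t}<q$. Choose a simple minor $N$ of $M$ maximising $|N|/\rho^{r(N)}$, and let $m=r(N)$. Then
$$q^{m+c}\ge|N|>\rho^{m-n}[n+k]\ge(q/\rho)^{n-m}[m+k].$$
So $n-m$ is bounded and $|N|>[m+k]$. By maximality, $N$ satisfies $(*)$.

Proposition 9 embeds $E(N)$ in $\mathrm{PG}(V)$, where $\dim V=m+j$ and $k<j\le c+1$. It omits at most $2\gamma[m+j]<q^{m-2}$ points, so it is $m$-thick. By part (b), every flat of $N$ is the intersection of $E(N)$ with a subspace.

Lemma 6 gives $N=Q|E(N)$ with $Q\in\mathcal P(m,j)$. By Lemma 7 with $b=m_0$, and (G4), the pair $(j,d(Q))$ is persistent. This contradicts $j>k$. ∎

*Proof of parts 1–3 of Theorem 1.* Suppose $|M|\ge(1+\delta)[n+k-1]$. Put $\theta=|M|/[n+k]$ and $\gamma=\delta/2$. For large $n$ we have $\theta\ge(1+\gamma)/q$. Since $[n+k-i]\le[n+k]/q^i$, Lemma 10 gives $(*)$.

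Apply Proposition 9. The embedded set has density greater than $1/q$, and $[n+k-1]<|M|\le[n+k]$. So $\dim V=n+k$ and $E(M)$ spans $V$. Part 1 follows from (b).

The hypothesis of part 2 implies that of part 1. It also implies that $E(M)$ has density at least $\delta>\gamma$ in every subspace of dimension at least $n-1$. By (b), every flat of $M$ is a flat of $\mathrm{PG}(V)|E(M)$. This proves part 2.

The hypothesis of part 3 implies that of part 2 with $\delta=1/(q+1)$, and makes $E(M)$ $n$-thick. Lemma 6 completes the proof. ∎

*Proof of Theorems A and 3.* Let $Q\in\mathcal P(n,k)$ with $n>2k+2$. Take a 3-core $Z$ of dimension at most $3k$, and contract a point $v$ outside $Z$. Up to simplification, the result is the matroid on $\mathrm{PG}(V/v)$ in which $U/v$ has nullity $\nu(U)$.

All subspaces of dimension at most 3 are plain. So this matroid is loopless, and its collapsed lines are exactly the images of those of $Q$. Since $Z$ maps injectively, it has the same defect as $Q$. Hence $(k,d)$ occurs in every rank at least $2k+2$.

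Conversely, let $M\in\mathcal M$ be simple, of large rank $n$, with $|M|\ge[n+k]-qd$. By the proof of part 3, $M=Q|E$ with $Q\in\mathcal P(n,k)$ and $E$ $n$-thick. By Lemma 7 and (G4), $(k,d(Q))$ is persistent, so $d(Q)\ge d$. It follows that $|M|=[n+k]-qd$ and $M\cong\mathrm{si}(Q)$.

Members of bounded rank do not affect $h_{\mathcal M}(n)$ for large $n$, by (G1). So $h_{\mathcal M}(n)=[n+k]-qd$ for large $n$. Lemma 5 gives both restrictions on $d$. ∎

## 5. Sharpness of Theorem 1

Let $T(n,j)$ be the truncation of $\mathrm{PG}(n+j-1,q)$ to rank $n$. Let $\mathcal M_k$ be the class of projections of $\mathrm{GF}(q)$-representable matroids by at most $k$ elements. It is minor-closed, and its growth rate function is $[n+k]$ for $n\ge2$.

In each example below, $n$ is large and every rank-$r$ minor has at most $[r+k]+O(1)$ points, uniformly in $n$. Adding the examples and their minors to $\mathcal M_k$ therefore gives a base-$q$ class with parameter $k$.

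**Part 1.** Take the parallel connection of $T(n-1,k)$ and a line with $[k+3]+1$ points. It has rank $n$ and more than $[n+k-1]$ points. Each of its minors belongs to $\mathcal M_k$ after deleting at most $[k+3]$ elements.

Suppose it has an embedding as in part 1. A maximal chain of flats from the long line to a flat of rank $n-2$ has strictly increasing linear spans, all of them proper subspaces. The long line therefore spans at most $k+3$ dimensions. But it has more than $[k+3]$ points, a contradiction.

**Part 2.** For $k=0$ this example appears in [GKa]. In $T(n,k)$, take an $(n-1)$-dimensional subspace $H$ and an $n$-element circuit $C$ spanning it. Delete $H\setminus C$, and relax the circuit-hyperplane $C$. The result has $[n+k]-[n-1]+n$ points.

Each minor is a member of $\mathcal M_k$ or a relaxation of one, and a relaxation adds at most one point. Contracting $n-2$ elements of $C$ gives a line with $[k+2]+1$ points. So the example is not in $\mathcal M_k$.

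**Part 3.** Let $k\ge1$. In $T(n+1,k-1)$, take $n$-dimensional subspaces $H_1,H_2$ meeting in an $(n-1)$-dimensional subspace $L$. Let $L'\subset L$ have dimension $n-2$, and delete the $q^{n-2}$ points of $L\setminus L'$.

The remaining parts of $H_1$ and $H_2$ are hyperplanes whose intersection has corank 3, so they form a linear subclass. The corresponding projection $M\in\mathcal M_k$ is simple, has rank $n$, and has exactly $[n+k]-q^{n-2}$ points.

The hyperplanes of $M$ through the coline $L'$ come from $H_1$, from $H_2$, and from the $(n-1)$-dimensional subspaces through $L'$ contained in neither. Hence
$$\varepsilon(M/L')=[k+2]-2q+1>[k+1].$$

Suppose $M$ is a restriction of a $k$-element projection $Q$ of $\mathrm{PG}(n+k-1,q)$. The last inequality forces $\mathrm{cl}_Q(L')$ to have dimension exactly $n-2$. Each $H_i\cap E(M)$ has more than $[n-1]$ points, so its closure in $Q$ has dimension at least $n$. These closures give two heavy points in the quotient by $\mathrm{cl}_Q(L')$. So $\varepsilon(Q/L')\le[k+2]-2q$, a contradiction. ∎

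## 6. Proof of Theorem 4

Every rank threshold in Sections 2–4 is computable from $q$, the constant $c$ in (G1), the thresholds in (G2), and $m_0$ in (G4). Where a threshold depends on $k$ or $d$, take the maximum over $k\le c+1$ and $d\le[k]_{q^2}$. We show how to compute these data.

Let $s\ge2$ bound the number of elements in each member of $\mathcal O$. Since $\mathcal M$ omits some line, it omits $U_{2,s+2}$. Every $\mathrm{GF}(q')$-representable matroid on at most $s$ elements is a minor of $\mathrm{PG}(2s+1,q')$. Thus $q$ is the largest prime power at most $s$ over which no member of $\mathcal O$ is representable, and $\mathrm{PG}(2s+1,q')\notin\mathcal M$ for all $q'>q$.

We use the effective statements recorded in [GN17, Theorems 2.1 and 2.2]. Suppose $M$ has no $U_{2,s+2}$-minor and no $\mathrm{PG}(m-1,q')$-minor with $q'>q$. Then:

- $\varepsilon(M)/q^{r(M)}$ is bounded by a computable function of $q,s,m$.
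- If $\varepsilon(M)\ge q^{r(M)-2}$ and $r(M)$ exceeds a computable function of $q,s,m$, then $M$ has an $\mathrm{AG}(m-1,q)$-restriction, and hence a $\mathrm{PG}(m-2,q)$-minor.

These make (G1) and (G2) effective.

For (G4), let $j\le c+1$ and let $Q\in\mathcal P(n,j)$ satisfy $\mathrm{si}(Q)\in\mathcal M$ and
$$n\ge\max\{2j+3,\ n_1(q,j,2s+2)\}.$$
It suffices to show that $(j,d(Q))$ is persistent. By Lemma 5, the ground set of a simplification of $Q$ is $n$-thick. By Lemma 7 there is a 2-core $Z$, of dimension $z$ say, with $\mathrm{si}(Q^Z_{z+2s+2})\in\mathcal M$. We claim that $\mathrm{si}(Q^Z_m)\in\mathcal M$ for all $m\ge z+2s+2$.

By the rank formula, contracting an $i$-dimensional subspace that meets $Z$ trivially turns $Q^Z_m$ into $Q^Z_{m-i}$, up to simplification, provided $m-i\ge z+2$.

Suppose $N\in\mathcal O$ is a minor of $\mathrm{si}(Q^Z_m)$. Then $\mathrm{si}(N)$ is a restriction of $Q^Z_m/C$ for a flat $C$ of dimension at least $m-s$. This flat contains a subspace of dimension $m-s-z$ meeting $Z$ trivially. Hence $\mathrm{si}(N)$ is a minor of $\mathrm{si}(Q^Z_{z+s})$.

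In $\mathrm{si}(Q^Z_{z+2s+2})$, contract a basis of an $(s+2)$-dimensional subspace meeting $Z$ trivially. The result simplifies to $\mathrm{si}(Q^Z_{z+s})$. Since all collapsed lines lie in $Z$, it has at least $s$ loops and at least $s$ elements in each parallel class. It therefore has an $N$-minor, a contradiction. This proves the claim, so $m_0$ is computable.

We can now compute $n_0>c+2$ such that $h_{\mathcal M}(n)=[n+k]-qd$ for all $n\ge n_0$. By (G1), an exhaustive search finds $h_{\mathcal M}(n_0)$. Lemma 5 gives
$$[n_0+k-1]<h_{\mathcal M}(n_0)\le[n_0+k],$$
so this value determines $k$, and then $d$. ∎
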